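\documentclass[reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\dif}{{\rm d}}
\newcommand{\ddt}{\frac{\dif}{\dif t}}
\newcommand{\p}{\partial}
\newcommand{\pa}{\partial^\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bq}{\mathbf q}
\newcommand{\be}{\mathbf e}
\newcommand{\bI}{\mathbf I}
\newcommand{\ini}{{\rm in}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}

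\begin{document}

\title[Non-relativistic limit of the Navier-Stokes-Fourier-P1 model]
{Sharp and global-in-time non-relativistic limit of the compressible Navier-Stokes-Fourier-P1 model with general initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Navier-Stokes-Fourier-P1 model couples a compressible gas to the first two moments of a gray radiation field. Let $1/\ep$ be the speed of light. Jiang, Li and Xie justified the limit $\ep\to0$ on finite time intervals for well-prepared data, with the rate $\ep$ for the fluid and $\sqrt\ep$ for the radiation. We remove both the preparation of the data and the restriction to finite times. The initial radiation may have size $1/\ep$; at this size it produces an explicit jump of the temperature, and for larger data there may be no limit. Outside an initial layer all unknowns converge at the optimal rate $\ep$. For a viscous heat-conducting gas, this rate holds on the whole half-line $t\ge0$ around every bounded global solution of the limit system, however large, with one exception. In the whole space, when the gas constant differs from the heat capacity, the error is $O(\ep\sqrt{1+t})$, and we show that this growth cannot be improved.
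\end{abstract}

\keywords{Radiation hydrodynamics, Navier-Stokes-Fourier system, P1 approximation, non-relativistic limit, initial layer, global convergence rate}
\subjclass[2020]{35Q30, 35B25, 35B40, 76N10}

\maketitle

\section{Introduction and Main Results}\label{S1}

A hot gas exchanges momentum and energy with the photons that cross it. If the opacities do not depend on the frequency (the gray approximation) and the intensity is affine in the direction of propagation (the P1 approximation), the radiation is described by a scalar $I_0$ and a vector $\bI_1$; see \cite{P,JLX}. For a perfect gas this leads to the Navier-Stokes-Fourier-P1 model
\begin{align}
&\p_t\rho+\dv(\rho\bu)=0,\label{a1}\\
&\rho(\p_t\bu+\bu\cdot\nabla\bu)+\fR\nabla(\rho\theta)=\dv\Psi(\bu)+\ep\bI_1,\label{a2}\\
&c_V\rho(\p_t\theta+\bu\cdot\nabla\theta)+\fR\rho\theta\dv\bu
 =\kappa\Delta\theta+\Psi(\bu):\nabla\bu+I_0-\theta^4-\chi\ep\bI_1\cdot\bu,\label{a3}\\
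&\ep\p_tI_0+\dv\bI_1=\theta^4-I_0,\label{a4}\\
&\ep\p_t\bI_1+\nabla I_0=-\bI_1.\label{a5}
\end{align}
We pose it in $\Omega=\RR^n$ or $\TT^n$, $n=2,3$. Here $\rho,\bu,\theta$ are the density, velocity and temperature, $1/\ep$ is the speed of light, $\fR>0$ is the gas constant, $c_V>0$ is the heat capacity, and
\[
\Psi(\bu)=\mu(\nabla\bu+\nabla\bu^\top)+\lambda\dv\bu\,\mathbb I_n .
\]
We assume that $\kappa\ge0$, and that either $\mu>0$ and $2\mu+n\lambda>0$, or $\mu=\lambda=0$. The parameter $\chi\in\{0,1\}$ allows us to treat two versions of the model together. The value $\chi=1$ corresponds to the balance law for the total energy. The main theorem of \cite{JLX} is stated for $\chi=0$ and $\fR=c_V=1$.

Write $U=(\rho,\bu,\theta)$, $I=(I_0,\bI_1)$, $K=(1-\Delta)^{-1}$ and
\[
\cL I=(I_0+\dv\bI_1,\ \bI_1+\nabla I_0),\qquad
\cB U=\big(0,\ \dv\Psi(\bu),\ c_V^{-1}\kappa\Delta\theta\big).
\]
Then \eqref{a4}--\eqref{a5} read $\ep\p_tI+\cL I=(\theta^4,0)$. For $\ep=0$ the radiation is determined by the temperature:
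\begin{equation}\label{I0}
I^0=\cL^{-1}\big((\theta^0)^4,0\big)=\big(K(\theta^0)^4,\bq^0\big),\qquad \bq^0=-\nabla K(\theta^0)^4 .
\end{equation}
We thus obtain the limit system
\begin{equation}\label{lim}
\left\{\begin{aligned}
&\p_t\rho^0+\dv(\rho^0\bu^0)=0,\\
&\rho^0(\p_t\bu^0+\bu^0\cdot\nabla\bu^0)+\fR\nabla(\rho^0\theta^0)=\dv\Psi(\bu^0),\\
&c_V\rho^0(\p_t\theta^0+\bu^0\cdot\nabla\theta^0)+\fR\rho^0\theta^0\dv\bu^0
 =\kappa\Delta\theta^0+\Psi(\bu^0):\nabla\bu^0-\dv\bq^0,\\
&-\nabla\dv\bq^0+\bq^0+\nabla(\theta^0)^4=0 .
\end{aligned}\right.
\end{equation}

Jiang, Li and Xie \cite{JLX} justified this limit as follows. Let $s>n/2+2$ be an integer and let $U^0$ be a solution of \eqref{lim} of class $H^{s+2}$ on $[0,T]$. If
\begin{equation}\label{JLX}
\|U^\ep-U^0\|_{H^s}+\sqrt\ep\,\|I^\ep-I^0\|_{H^s}=O(\ep)
\end{equation}
at $t=0$, then \eqref{JLX} holds on $[0,T]$. (They write the first component of $I^0$ as $(-\Delta)^{-1}\dv\bq^0$; formula \eqref{I0} fixes the additive constant.) Related limits were studied in \cite{RY} for a scalar model, in \cite{XK} for radiation magnetohydrodynamics, and in \cite{FLN} together with the low Mach number limit. Other scalings, which lead to diffusion equations for the radiation, are treated in \cite{MY,JuLZ,LZ}; the last two papers allow ill-prepared data. The closest global results are those of Danchin and Ducomet \cite{DD} and of P.~Jiang, Li and Ni \cite{JLN}. The former concern the barotropic model with small data in critical spaces, and give uniform bounds and convergence by compactness. The latter give small global solutions of \eqref{a1}--\eqref{a5} in $H^4(\RR^3)$ for $\ep=1$.

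The aim of this paper is to determine how large the initial radiation may be, what the exact rate of convergence is, and for how long this rate holds. To our knowledge, these questions have not been settled for \eqref{a1}--\eqref{a5}.

Fix a constant state $\bar U=(\bar\rho,\bar\bu,\bar\theta)$ with $\bar\rho,\bar\theta>0$, and with $\bar\bu=0$ if $\Omega=\RR^n$. Put $\bar I=(\bar\theta^4,0)$, and let $\|\cdot\|_m$ be the norm of $H^m(\Omega)$. We first recall the classical local theory; see \cite{VH}, \cite[Chapter II]{Ka} and \cite[Chapter 2]{Ma}. The nonlocal term in \eqref{lim} is of order zero and does not affect the construction.

\begin{prop}\label{Ploc}
Let $m\ge3$ be an integer and $\ep>0$. Suppose that, at $t=0$, $(U-\bar U,I-\bar I)\in H^m$ and $\rho,\theta$ have positive lower bounds. Then \eqref{a1}--\eqref{a5} has a unique maximal solution with $\rho,\theta>0$ and
\[
(U-\bar U,I-\bar I)\in C([0,T_*);H^m),\qquad \cB U\in L^2_{\rm loc}([0,T_*);H^{m-1}).
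\]
If $T_*<\infty$, then $\|(U-\bar U,I-\bar I)\|_m+\|(1/\rho,1/\theta)\|_{L^\infty}$ is unbounded on $[0,T_*)$. Among solutions for which these norms are uniformly bounded, the solution at a fixed time depends continuously in $L^2$ on the data. The same statements hold for \eqref{lim}.
\end{prop}

We now describe the data. Let $s\ge3$ be an integer, and fix $U_\ini=(\rho_\ini,\bu_\ini,\theta_\ini)$ and $Z=(Z_0,\mathbf Z_1)$ such that
\begin{equation}\label{H1}
U_\ini-\bar U,\ Z\in H^{s+1},\qquad \inf\rho_\ini>0,\qquad
\rho_\ini-\bar\rho\in H^{s+2}\ \text{ if }Z\ne0 .
\end{equation}
The field $Z$ is the limit of $\ep(I^\ep-\bar I)$ at $t=0$. Thus $Z=0$ covers all radiation data of size $o(1/\ep)$. Define the temperature layer
\[
\vartheta(\tau)=\frac{(\cL^{-1}e^{-\tau\cL}Z)_0}{c_V\rho_\ini},\qquad\text{so that}\qquad
\vartheta(0)=\frac{K(Z_0-\dv\mathbf Z_1)}{c_V\rho_\ini}.
\]
We require that the temperature stay positive across the layer:
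\begin{equation}\label{H2}
\inf_{\tau\ge0,\,x\in\Omega}\big(\theta_\ini+\vartheta(0)-\vartheta(\tau)\big)>0 .
\end{equation}
If $Z=0$, then $\vartheta=0$ and \eqref{H2} only says that $\inf\theta_\ini>0$. Let $U^0$ be the solution of \eqref{lim}, with life span $T_*$, such that
\begin{equation}\label{jump}
U^0(0)=\big(\rho_\ini,\bu_\ini,\theta_\ini+\vartheta(0)\big).
\end{equation}
Let $(U^\ep,I^\ep)$ solve \eqref{a1}--\eqref{a5} with data $(U^\ep_\ini,I^\ep_\ini)$. With $\be=(0,\mathbf 0,1)$, set
\begin{align*}
e_\ep&=\ep+\|U^\ep_\ini-U_\ini\|_s+\|\ep(I^\ep_\ini-\bar I)-Z\|_s,\\
W^\ep&=U^\ep-U^0+\vartheta(t/\ep)\be,\\
J^\ep&=I^\ep-I^0-e^{-t\cL/\ep}\big(I^\ep_\ini-I^0(0)\big).
\end{align*}
The two layer terms in $W^\ep$ and $J^\ep$ decay like $e^{-t/\ep}$. Our results are the following.

\begin{thm}\label{T1}
Assume \eqref{H1}--\eqref{H2} and let $T<T_*$. There are $e_0,C>0$ such that, if $e_\ep\le e_0$, then $(U^\ep,I^\ep)$ exists on $[0,T]$ and
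\begin{equation}\label{main}
\|W^\ep(t)\|_s\le Ce_\ep,\qquad \|J^\ep(t)\|_s\le Ce_\ep+C\|Z\|_{s+1}e^{-t/(2\ep)},\qquad 0\le t\le T.
\end{equation}
The constants depend on $(\mu,\lambda,\kappa)$ only through an upper bound for these coefficients and for
\[
\sup_{[0,T]}\big(\|U^0-\bar U\|_{s+1}+\|(1/\rho^0,1/\theta^0)\|_{L^\infty}\big)+\int_0^T\|\cB U^0\|_s\,\dif t .
\]
\end{thm}

Put $\sigma=1$ if $\Omega=\RR^n$ and $\fR\ne c_V$, and $\sigma=0$ in all other cases.

\begin{thm}\label{T2}
Assume \eqref{H1}--\eqref{H2} and $\mu,\kappa>0$. Suppose that $T_*=\infty$ and
\begin{equation}\label{bdd}
\sup_{t\ge0}\big(\|U^0-\bar U\|_{s+1}+\|(1/\rho^0,1/\theta^0)\|_{L^\infty}\big)<\infty .
\end{equation}
There are $e_0,C>0$ such that, if $e_\ep\le e_0$, then $(U^\ep,I^\ep)$ is global and, for all $t\ge0$,
\begin{equation}\label{glob}
\begin{aligned}
\|W^\ep(t)\|_s&\le C\big(e_\ep+\sigma\ep\sqrt t\big),\\
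\|J^\ep(t)\|_s&\le C\big(e_\ep+\sigma\ep\sqrt t\big)+C\|Z\|_{s+1}e^{-t/(2\ep)} .
\end{aligned}
\end{equation}
For either value of $\sigma$, $\sup_{t\ge0}\|W^\ep(t)\|_s\to0$ as $e_\ep\to0$.
\end{thm}

The rate $\ep$, the size $1/\ep$ and the factor $\sqrt t$ are all optimal.

\begin{thm}\label{T3}
{\rm(i)} In Theorem \ref{T1}, let $e_\ep\to0$ and $0<t_1<t_2\le T$. If $\nabla\theta^0\not\equiv0$ on $(t_1,t_2)\times\Omega$, then
\[
\liminf_{\ep\to0}\ \ep^{-1}\sup_{t_1<t<t_2}\|U^\ep-U^0\|_{L^2}>0 .
\]
If $\p_t\bq^0\not\equiv0$ there, the same holds for $I^\ep-I^0$.

{\rm(ii)} Let $\Omega=\TT^n$, $U^\ep_\ini=(1,\mathbf 0,1)$ and $I^\ep_\ini=(m_\ep/\ep,\mathbf 0)$ with constants $m_\ep\to\infty$. Then $\theta^\ep(t)\to\infty$ for every $t>0$.

{\rm(iii)} Let $\sigma=1$ and $\mu,\kappa>0$, and let $\omega(\ep)>0$ tend to zero as $\ep\to0$. There are data $U_\ini$, arbitrarily close to $\bar U$ in $H^{s+1}$, for which the global solutions with $U^\ep(0)=U^0(0)=U_\ini$ and $I^\ep(0)=I^0(0)$ satisfy
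\[
\limsup_{\ep\to0}\ \omega(\ep)^{-1}\|(U^\ep-U^0)(\ep^{-2})\|_{L^2}=\infty .
\]
In particular, $\sqrt t$ in \eqref{glob} cannot be replaced by any function which is $o(\sqrt t)$.
\end{thm}

\begin{rem}
If $U^\ep_\ini-U_\ini=O(\ep)$ and $I^\ep_\ini-\bar I$ is merely bounded in $H^s$, then $Z=0$ and $e_\ep=O(\ep)$. Under the stronger hypothesis \eqref{JLX} at $t=0$, Theorem \ref{T1} improves the radiation error from $O(\sqrt\ep)$ to $O(\ep+\sqrt\ep\,e^{-t/\ep})$. It uses $H^{s+1}$ limit solutions with $s\ge3$, in place of $H^{s+2}$ with $s\ge4$. It also includes the Euler-P1 system, which is the subject of a remark in \cite{JLX}.
\end{rem}

\begin{rem}
For the system of \cite{JLX} we have $\sigma=0$ in both domains, so the rate $\ep$ is uniform on $[0,\infty)$. No smallness or decay of $U^0$ is assumed. By Proposition \ref{P41}, hypothesis \eqref{bdd} holds whenever $U^0(0)-\bar U$ is small in $H^{s+1}$. We do not address its validity for arbitrary large data, nor whether the one extra derivative on $U^0$ is necessary.
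\end{rem}

\begin{rem}
The exceptional case has a simple explanation. Long sound waves of \eqref{a1}--\eqref{a5} travel with squared speed
\[
\fR\bar\theta+\fR\bar\theta\,\frac{\fR+4\ep\bar\theta^3/\bar\rho}{c_V+4\ep\bar\theta^3/\bar\rho},
\]
which is independent of $\ep$ exactly when $\fR=c_V$. Otherwise a wave of length $1/\ep$ acquires a phase error of order one at time $\ep^{-2}$, before it has been damped. On the torus there are no such long waves.
\end{rem}

Let us comment on the proofs. On finite intervals we compare with the limit solution through a symmetric error system, as in \cite{JLX}, but we estimate the radiation by its damped semigroup rather than by an $\ep$-weighted energy. The layer then enters only through its time integral. For large times we wait until $U^0$ is close to equilibrium, a strategy familiar from the stability theory of large solutions \cite{PRST}, and use the energy functional of Matsumura and Nishida \cite{MN}. The main difficulty is that in $\RR^n$ the dissipation does not control the $O(\ep)$ coupling at low frequencies. We add smoothed multiples of the radiative momentum and energy to the fluid unknowns. Changes of unknowns of this kind appear in \cite{DD,JLN,LZ}. Ours reduces the linear coupling to a harmless divergence and an explicit shift of the sound speed, which gives both the upper and the lower bound.

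\medskip
We close the introduction with notation and some standard facts.

(1) The norm and inner product of $L^2$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $\|f\|_k^2=\sum_{|\alpha|\le k}\|\pa f\|^2$. Subscripts $1,2,3$ denote the density, velocity and temperature components of a fluid vector, and subscripts $0,1$ the components of a radiation vector. The constants $c,C>0$ do not depend on $\ep$. Energy identities at top order are justified by Friedrichs mollification.

(2) For $|\alpha|=k\ge1$ we have the Moser inequalities \cite{Ma}
\begin{align}
\|\pa(fg)\|&\le C(\|f\|_{L^\infty}\|\nabla^kg\|+\|g\|_{L^\infty}\|\nabla^kf\|),\label{mo1}\\
\|\pa(fg)-f\pa g\|&\le C(\|\nabla f\|_{L^\infty}\|\nabla^{k-1}g\|+\|g\|_{L^\infty}\|\nabla^kf\|),\label{mo2}
\end{align}
and $\|\pa G(v)\|\le C\|\nabla^kv\|$ if $G$ is smooth near a compact convex set containing the range of $v$. For $k\ge2$, the space $H^k$ is an algebra contained in $L^\infty$, and $\|G(v)-G(v')\|_k\le C\|v-v'\|_k$ on bounded sets of such functions. In $\RR^2$ and $\RR^3$,
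\begin{equation}\label{lad}
\|v\|_{L^4}^2\le C\|v\|_1\|\nabla v\| .
\end{equation}

(3) The operator $\cL-1$ is skew-adjoint, and $(\cL^{-1}g)_0=K(g_0-\dv g_1)$. Hence
\begin{equation}\label{L}
\begin{gathered}
\|e^{-\tau\cL}g\|_k=e^{-\tau}\|g\|_k,\\
\|(\cL^{-1}g)_0\|_{k+1}\le C\|g\|_k,\qquad \|\cL^{-1}(g_0,0)\|_{k+1}\le C\|g_0\|_k .
\end{gathered}
\end{equation}

Section \ref{S2} derives the error systems. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}, respectively.

\section{Derivation of the error systems}\label{S2}

\subsection{The error system on a finite interval}
Equations \eqref{a1}--\eqref{a3} have the form
\[
\p_tU+\sum_jA_j(U)\p_jU-\frac1\rho\cB U
=\frac1\rho\Big(0,\ \ep\bI_1,\ \frac{\Psi(\bu):\nabla\bu+I_0-\theta^4-\chi\ep\bI_1\cdot\bu}{c_V}\Big),
\]
where $S(U)A_j(U)$ is symmetric for $S(U)=\operatorname{diag}(\fR\theta/\rho,\ \rho\mathbb I_n,\ c_V\rho/\theta)$. The limit system is the case $\ep=0$, $I=I^0$. Write $W^\ep=(N,\bw,\Theta)$ and $\vartheta^\ep(t)=\vartheta(t/\ep)$. Since $\vartheta'(\tau)=-(e^{-\tau\cL}Z)_0/(c_V\rho_\ini)$, subtraction gives
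\begin{align}
&\p_tW^\ep+\sum_jA_j(U^\ep)\p_jW^\ep-\frac1{\rho^\ep}\cB W^\ep=f:=f^{(1)}+f^{(2)}+f^{(3)}+f^{(4)},\label{errW}\\
&\ep\p_tJ^\ep+\cL J^\ep=\big((\theta^\ep)^4-(\theta^0)^4,0\big)-\ep\p_tI^0,\label{errJ}
\end{align}
with $W^\ep(0)=U^\ep_\ini-U_\ini$ and $J^\ep(0)=0$. The source terms are
\begin{align*}
f^{(1)}={}&\sum_j\big(A_j(U^0)-A_j(U^\ep)\big)\p_jU^0
+\sum_jA_j(U^\ep)\p_j\vartheta^\ep\be-\frac1{\rho^\ep}\cB(\vartheta^\ep\be)\\
&+\Big(\frac1{\rho^\ep}-\frac1{\rho^0}\Big)\Big(\cB U^0+\frac{\Psi(\bu^0):\nabla\bu^0-\dv\bq^0}{c_V}\,\be\Big),\\
f^{(2)}={}&\frac{\Psi(\bw):\nabla(\bw+2\bu^0)}{c_V\rho^\ep}\,\be,\\
f^{(3)}={}&\frac1{\rho^\ep}\Big(0,\ \ep\bI_1^\ep,\ \frac{J_0^\ep+(\theta^0)^4-(\theta^\ep)^4-\chi\ep\bI^\ep_1\cdot\bu^\ep}{c_V}\Big),\\
f^{(4)}={}&\frac1{c_V}\Big[\frac1{\rho^\ep}e^{-t\cL/\ep}\Big(I^\ep_\ini-I^0(0)-\frac Z\ep\Big)
+\Big(\frac1{\rho^\ep}-\frac1{\rho_\ini}\Big)e^{-t\cL/\ep}\frac Z\ep\Big]_0\be .
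\end{align*}

\subsection{The system near a constant state}
Now let $\mu,\kappa>0$. We use the unknowns
\[
r=\log\rho,\qquad \phi=\theta^4,\qquad V=(r-\bar r,\ \bu-\bar\bu,\ \phi-\bar\phi),\qquad Q=I-\cL^{-1}(\phi,0),
\]
where $\bar r=\log\bar\rho$ and $\bar\phi=\bar\theta^4$. We allow $\ep=0$, by which we mean the limit system, with $Q=0$. Put
\[
a_0=\frac{\fR}{4\bar\theta^3},\quad a_1=\fR\bar\theta,\quad a_2=\frac{4\fR\bar\theta^4}{c_V},\quad
a_3=\frac\kappa{c_V\bar\rho},\quad \beta=\frac{4\bar\theta^3}{c_V\bar\rho}.
\]
For $a>0$ and a fluid vector $W=(N,\bw,\Phi)$ define
\begin{align*}
\cA_aW&=\bar\bu\cdot\nabla W+
\begin{pmatrix}\dv\bw\\ a_1\nabla N+a\nabla\Phi-\bar\rho^{-1}\dv\Psi(\bw)\\ a_2\dv\bw-(a_3+\beta K)\Delta\Phi\end{pmatrix},\\
X(W)&=(\nabla W,\nabla^2\bw,\nabla^2\Phi,\Delta K\Phi),\qquad
D_m(W)=\|\nabla N\|_{m-1}^2+\|\nabla(\bw,\Phi)\|_m^2 .
\end{align*}
Note that $\|X(W)\|_{m-1}^2\le CD_m(W)$. We multiply \eqref{a3} by $4\theta^3/(c_V\rho)$ and use the identities $4\theta^3\Delta\theta=\Delta\phi-3|\nabla\phi|^2/(4\phi)$ and $I_0-\phi=\Delta K\phi+Q_0$. The system becomes
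\begin{align}
&\p_tV+\cA_{a_0}V=F(V)+h,\qquad
h=\frac1\rho\Big(0,\ \ep\bI_1,\ \frac{4\theta^3}{c_V}(Q_0-\chi\ep\bI_1\cdot\bu)\Big),\label{V}\\
&\ep\p_tQ+\cL Q=-\ep\cL^{-1}(\p_t\phi,0).\label{Q}
\end{align}
Here $F$ is independent of $\ep$ and
\begin{equation}\label{F}
F(V)=G(V,\nabla V)X(V),\qquad G(0,0)=0,\qquad F_1(V)=-(\bu-\bar\bu)\cdot\nabla r,
\end{equation}
with a smooth matrix $G$.

Let $m\ge3$, suppose that $\|V\|_m$ and $\ep$ are small, and set
\[
\ell=\|Q\|_m+\ep D_m(V)^{1/2}.
\]
Since $\bI_1=Q_1-\nabla K\phi$, we have $\ep\|\bI_1\|_m+\|h\|_m\le C\ell$. Then \eqref{V} gives $\|\p_t\phi\|_{m-1}\le C(D_m(V)^{1/2}+\|Q\|_m)$. Pairing \eqref{Q} with $Q$ in $H^m$ and using \eqref{L}, we get, for small $\ep$,
\begin{equation}\label{Qest}
\ep\ddt\|Q\|_m^2+\|Q\|_m^2\le C\ep^2D_m(V).
\end{equation}

In the whole space we need more precise information on the linear part of $h$.

\begin{lem}\label{Lnf}
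Let $\Omega=\RR^n$, and under the above assumptions put
\[
\Xi=K\big(0,\ \ep^2\bar\rho^{-1}\bI_1,\ \ep\beta(I_0-\bar\phi)\big),\qquad
a_\ep=a_0-\frac{\ep(\fR-c_V)}{c_V\bar\rho\,(1+\ep\beta)} .
\]
Then
\begin{equation}\label{Xi}
\|\Xi\|_m\le C\ep(\|V\|_m+\|Q\|_m),\qquad \|\nabla\Xi\|_m\le C\ell,
\end{equation}
and $\hat V=V+\Xi$ satisfies
\begin{equation}\label{nf}
\p_t\hat V+\cA_{a_\ep}\hat V=F(V)+h'+\dv\Lambda,
\end{equation}
where $h'_1=0$ and
\begin{equation}\label{nfb}
|h'|\le C|V|(|Q|+\ep|\bI_1|),\qquad \|h'\|_m+\|\Lambda\|_m+\|\Lambda_1\|_{m+1}\le C\ell .
\end{equation}
\end{lem}

\begin{proof}
The bounds \eqref{Xi} follow from $I=Q+(K\phi,-\nabla K\phi)$. Let
\[
h^\flat=(0,\ep\bar\rho^{-1}\bI_1,\beta Q_0),\qquad h'=h-h^\flat .
\]
Since $\bar\bu=0$, the function $h'$ has the stated properties. Equations \eqref{a4}--\eqref{a5} and the identity $\phi-K\phi=-\Delta K\phi$ give
\[
Kh^\flat+\p_t\Xi=\big(0,\ -\ep\bar\rho^{-1}\nabla KI_0,\ -\beta\dv KQ_1\big),\qquad
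(1-K)h^\flat=-\dv\nabla Kh^\flat .
\]
Apart from $(0,\ep a_0\beta\nabla KI_0,0)$, each term of $\cA_{a_0}\Xi$ is the divergence of a linear combination of the entries of $\Xi_2$, $\nabla\Xi$ and $K\nabla\Xi$. The first component is $\dv\Xi_2$, and $\|\Xi_2\|_{m+1}\le C\ell$. Consequently
\[
\p_t\hat V+\cA_{a_0}\hat V=F(V)+h'+\dv\Lambda+\big(0,\ \ep(a_0\beta-\bar\rho^{-1})\nabla KI_0,\ 0\big)
\]
with $\Lambda$ as in \eqref{nfb}. Here $a_0\beta-\bar\rho^{-1}=(\fR-c_V)/(c_V\bar\rho)$. Finally,
\[
(1+\ep\beta)\nabla KI_0=\nabla\hat V_3+\nabla(KI_0-\phi),\qquad KI_0-\phi=KQ_0+(K^2-1)\phi,
\]
and so $\ep\|KI_0-\phi\|_m\le C\ell$. We move the term containing $\nabla\hat V_3$ to the left and include the other one in $\dv\Lambda$. This gives \eqref{nf}.
\end{proof}

\section{Uniform energy estimates and proof of Theorem \ref{T1}}\label{S3}

Fix $T<T_*$. By \eqref{lim}, \eqref{L} and \eqref{H1}, on $[0,T]$ we have
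\begin{equation}\label{bg}
\|\p_t\rho^0\|_s+\|\p_tU^0\|_{s-1}+\|\p_tI^0\|_s\le C,\qquad
\|\vartheta^\ep(t)\|_{s+2}\le C\|Z\|_{s+1}e^{-t/\ep}.
\end{equation}
For small $\ep$ we also have $\theta^0-\vartheta^\ep\ge c>0$ on $[0,T]$. For $t\le\sqrt\ep$ this follows from \eqref{H2}, because $\theta^0(t)=\theta^0(0)+O(\sqrt\ep)$. For $t\ge\sqrt\ep$ it follows from \eqref{bg}. Define
\[
y(t)=e_\ep+\sup_{0\le\tau\le t}\|W^\ep(\tau)\|_s .
\]
We can therefore fix $\delta_*\in(0,1)$ such that $y(t)\le\delta_*$ implies $\rho^\ep,\theta^\ep\ge c>0$ on $[0,t]$. The key estimate of this section is the following.

\begin{prop}\label{P31}
Suppose that the solution exists on $[0,T']$, where $T'\le T$, and that $y(T')\le\delta_*$. Then $y(T')\le Ce_\ep$ and \eqref{main} holds on $[0,T']$, with $C$ independent of $T'$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{T1}]
Choose $e_0$ so that $\max\{C,2\}e_0\le\delta_*/2$. Since $y$ is continuous, Proposition \ref{P31} shows that $y\le\delta_*/2$ as long as the solution exists in $[0,T]$. For fixed $\ep$, \eqref{main} bounds all the norms in the continuation criterion of Proposition \ref{Ploc}. Hence the solution exists on $[0,T]$.
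\end{proof}

It remains to prove Proposition \ref{P31}. The map $\nabla\bw\mapsto\Psi(\bw)$ is symmetric and nonnegative on $n\times n$ matrices. Let $\Sigma$ be its square root, and set
\[
\cD=\|\Sigma\nabla\bw\|_s^2+\kappa\|\nabla\Theta\|_s^2,\qquad
\fa(t)=1+\|\cB U^0(t)\|_s+\ep^{-1}e^{-t/(2\ep)} .
\]
Then $\|\cB W^\ep\|_{s-1}\le C\cD^{1/2}$, with a constant that needs only an upper bound for $\mu,|\lambda|,\kappa$. Moreover,
\begin{equation}\label{wt}
\int_0^T\fa\,\dif t\le C,\qquad (1+t/\ep)e^{-t/\ep}\le C\ep\fa\le C\fa y .
\end{equation}

\begin{lem}\label{L32}
Under the assumptions of Proposition \ref{P31}, on $[0,T']$ we have
\begin{align}
\|J^\ep\|_s&\le Cy+C\|Z\|_{s+1}\frac t\ep e^{-t/\ep},\label{Jest}\\
\|f\|_s&\le C(\fa y+\cD^{1/2}).\label{fest}
\end{align}
\end{lem}

\begin{proof}
Duhamel's formula for \eqref{errJ}, together with \eqref{L} and \eqref{bg}, yields
\begin{equation}\label{duh}
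\|J^\ep(t)\|_s\le\frac C\ep\int_0^te^{-(t-\tau)/\ep}\big(\|W^\ep(\tau)\|_s+\|Z\|_{s+1}e^{-\tau/\ep}+\ep\big)\dif\tau .
\end{equation}
This proves \eqref{Jest}. By the definition of $e_\ep$,
\[
\|I^\ep_\ini-I^0(0)-Z/\ep\|_s\le Ce_\ep/\ep,\qquad\text{and hence}\qquad
\ep\|\bI^\ep_1\|_s\le C(\ep+e^{-t/\ep}).
\]
Also $\|U^\ep-U^0\|_s\le y+Ce^{-t/\ep}$ and $\|\rho^\ep-\rho^0\|_s\le y$. As $H^s$ is an algebra, \eqref{bg}, \eqref{wt} and \eqref{Jest} give
\[
\|f^{(1)}\|_s+\|f^{(3)}\|_s\le C(1+\|\cB U^0\|_s)y+C(1+t/\ep)e^{-t/\ep}\le C\fa y .
\]
Next, $\Psi(\bw):\nabla(\bw+2\bu^0)=\Sigma\nabla\bw:\Sigma\nabla(\bw+2\bu^0)$. By \eqref{mo1},
\[
\|f^{(2)}\|_s\le C\|\Sigma\nabla\bw\|_s\big(\|\nabla\bw\|_{L^\infty}+\|\nabla\bu^0\|_s\big)\le C\cD^{1/2}.
\]
Finally, $\|\rho^\ep-\rho_\ini\|_s\le y+Ct$ by \eqref{bg}. Therefore
\[
\|f^{(4)}\|_s\le C\ep^{-1}e^{-t/\ep}(y+t)\le C\fa y .\qedhere
\]
\end{proof}

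\begin{proof}[Proof of Proposition \ref{P31}]
Write $S=S(U^\ep)$ and $A_j=A_j(U^\ep)$. For $|\alpha|\le s$, apply $\pa$ to \eqref{errW} and pair with $2S\pa W^\ep$. We obtain
\begin{align*}
&\ddt\langle S\pa W^\ep,\pa W^\ep\rangle+2\|\Sigma\nabla\pa\bw\|^2
+2\kappa\big\langle\nabla\pa\Theta,\nabla(\pa\Theta/\theta^\ep)\big\rangle\\
&\qquad=\Big\langle\Big(\p_tS+\sum_j\p_j(SA_j)\Big)\pa W^\ep,\pa W^\ep\Big\rangle
+2\langle\pa f+\mathcal C_\alpha,S\pa W^\ep\rangle,
\end{align*}
where $\mathcal C_\alpha=[\pa,1/\rho^\ep]\cB W^\ep-\sum_j[\pa,A_j]\p_jW^\ep$. By \eqref{mo2},
\[
\|\mathcal C_\alpha\|\le C(\cD^{1/2}+\|W^\ep\|_s).
\]
Equation \eqref{errW} and \eqref{fest} bound $\|\p_tW^\ep\|_{s-1}$ by $C(\fa+\cD^{1/2})$, and $\|\p_t\vartheta^\ep\|_s\le C\fa$. Hence $\|\p_tS\|_{L^\infty}\le C(\fa+\cD^{1/2})$. The term in which $\nabla$ falls on $1/\theta^\ep$ is at most $C\cD^{1/2}\|W^\ep\|_s$. Summing over $\alpha$ and using $\|W^\ep\|_s\le y\le1$, we find
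\[
\ddt\sum_{|\alpha|\le s}\langle S\pa W^\ep,\pa W^\ep\rangle+c\cD
\le C(\fa y+\cD^{1/2})\|W^\ep\|_s\le\frac c2\cD+C\fa y^2 .
\]
Thus $y(t)^2\le Ce_\ep^2+C\int_0^t\fa y^2\,\dif\tau$. Gronwall's inequality and \eqref{wt} give $y\le Ce_\ep$, and \eqref{Jest} completes the proof.
\end{proof}

\section{Global energy estimates and proof of Theorem \ref{T2}}\label{S4}

From now on $\mu,\kappa>0$ are fixed, except in parts (i) and (ii) of Theorem \ref{T3}. We use the unknowns $V,Q$ of Section \ref{S2} and write $V^0$ for a solution of the limit system. Theorem \ref{T2} rests on two propositions.

\begin{prop}\label{P41}
Let $m\ge3$. There are $\delta_0,\ep_0,C>0$ with the following properties for $0\le\ep\le\ep_0$. Let $(V,Q)$ solve \eqref{V}--\eqref{Q}, and suppose that $\mathcal N=\|V\|_m+\sqrt\ep\|Q\|_m$ satisfies $\mathcal N(t_0)\le\delta_0$.

{\rm(i)} The solution exists for all $t\ge t_0$, and
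\[
\sup_{t\ge t_0}\mathcal N(t)^2+\int_{t_0}^\infty\big(D_m(V)+\|Q\|_m^2\big)\dif t\le C\mathcal N(t_0)^2 .
\]

{\rm(ii)} If moreover $\|V^0(t_0)\|_{m+1}\le\delta_0$, then $W=V-V^0$ satisfies, for $t\ge t_0$,
\[
\|W(t)\|_m\le C\big(\|W(t_0)\|_m+\sqrt\ep\|Q(t_0)\|_m+\ep+\sigma\ep\sqrt{t-t_0}\big).
\]
\end{prop}

\begin{prop}\label{P42}
Let $U^0$ be a global solution of \eqref{lim} satisfying \eqref{bdd}. Then
\[
\liminf_{t\to\infty}\|V^0(t)\|_{s+1}=0,
\]
provided that, when $\Omega=\TT^n$, we take for $\bar U$ the constant state with the same mass, momentum and total energy as $U^0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{T2}]
On the torus we choose $\bar U$ as in Proposition \ref{P42}; this changes $e_\ep$ by at most a constant factor. Take $m=s$, and take $t_0\ge1$ with $\|V^0(t_0)\|_{s+1}\le\delta_0/2$. Theorem \ref{T1} gives \eqref{glob} on $[0,t_0]$. At time $t_0$ the layer terms are $O(\ep)$, so
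\[
\|(V^\ep-V^0)(t_0)\|_s+\|Q^\ep(t_0)\|_s\le Ce_\ep .
\]
For small $e_\ep$, Proposition \ref{P41} gives global existence and the first inequality in \eqref{glob}. Now $U^\ep-\bar U$ and $\p_tI^0$ are bounded in $H^s$ for all times. Hence \eqref{duh} holds for all $t$, and it gives the second inequality.

Finally, Theorem \ref{T1} on $[0,t_0]$ and Proposition \ref{P41}(i) on $[t_0,\infty)$ imply
\[
\limsup_{e_\ep\to0}\ \sup_{t\ge0}\|W^\ep(t)\|_s\le C\|V^0(t_0)\|_s,
\]
with $C$ independent of $t_0$. By Proposition \ref{P42} the right side can be made arbitrarily small.
\end{proof}

To prove the propositions we begin with a linear estimate. Let
\[
S_a=\operatorname{diag}(a_1,\mathbb I_n,a/a_2).
\]

\begin{lem}\label{Llin}
Let $m\ge1$ and $a_0/2\le a\le2a_0$. There is a quadratic form $E_m(W)$, equivalent to $\|W\|_m^2$, such that solutions $W=(N,\bw,\Phi)$ of $\p_tW+\cA_aW=f$ satisfy
\begin{equation}\label{lin}
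\ddt E_m(W)+cD_m(W)\le C\|f\|_{m-1}^2+2\langle f,S_aW\rangle+2a_1\sum_{|\alpha|=m}\langle\pa f_1,\pa N\rangle .
\end{equation}
All constants are independent of $a$.
\end{lem}

\begin{proof}
The first-order part of $S_a\cA_a$ is skew-adjoint. Moreover $K\ge0$, and
\[
\langle\Psi(\bw),\nabla\bw\rangle=\mu\|\nabla\bw\|^2+(\mu+\lambda)\|\dv\bw\|^2\ge\mu\|\nabla\bw\|^2 .
\]
Therefore
\begin{equation}\label{sym}
\ddt\langle S_a\pa W,\pa W\rangle+c\|\nabla\pa(\bw,\Phi)\|^2\le2\langle\pa f,S_a\pa W\rangle .
\end{equation}
We sum over $|\alpha|\le m$. On the right we keep the two pairings displayed in \eqref{lin}. All the others are at most $C\|f\|_{m-1}D_m(W)^{1/2}$; for $f_2,f_3$ and $|\alpha|=m$ this requires one integration by parts. For $|\alpha|\le m-1$ we also have
\begin{align*}
\ddt\langle\pa\bw,\nabla\pa N\rangle+a_1\|\nabla\pa N\|^2
={}&\|\dv\pa\bw\|^2-\langle\dv\pa\bw,\pa f_1\rangle\\
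&+\big\langle\pa\big(f_2-a\nabla\Phi+\bar\rho^{-1}\dv\Psi(\bw)\big),\nabla\pa N\big\rangle .
\end{align*}
The right side is at most $\frac{a_1}2\|\nabla\pa N\|^2+C\|\nabla(\bw,\Phi)\|_m^2+C\|f\|_{m-1}^2$. The lemma follows with
\[
E_m(W)=\sum_{|\alpha|\le m}\langle S_a\pa W,\pa W\rangle+k_0\sum_{|\alpha|\le m-1}\langle\pa\bw,\nabla\pa N\rangle
\]
and a small constant $k_0>0$.
\end{proof}

We now compare a solution $(V,Q)$ of class $H^m$ with a limit solution $V^0$ of class $H^{m+1}$. The choice $V^0=0$ is allowed. Put $W=V-V^0$ and $d=\|\nabla V^0\|_m$, and let $W_\Omega$ denote the mean of $W$ on the torus. Define
\[
(\hat W,a)=\begin{cases}(W+\Xi,\ a_\ep),&\Omega=\RR^n,\\ (W-W_\Omega,\ a_0),&\Omega=\TT^n.\end{cases}
\]
With this value of $a$ and a large constant $M$, set
\[
\cH=E_m(\hat W)+M\ep\|Q\|_m^2,\qquad D=D_m(\hat W),\qquad z^2=\cH+\|W\|_m^2+\ep^2 .
\]

\begin{lem}\label{Lnl}
Let $m\ge3$. There are $\delta,\ep_0,M>0$ such that, if $0\le\ep\le\ep_0$ and $\mathcal N+\|V^0\|_m\le\delta$ on an interval, then on that interval
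\begin{equation}\label{key}
\ddt\cH+c(D+\|Q\|_m^2)\le Cd^2z^2+C\sigma\ep d\sqrt{\cH}.
\end{equation}
On the torus we have in addition
\begin{equation}\label{mean}
\Big|\ddt W_\Omega\Big|\le C(D^{1/2}+\|Q\|_m+dz).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{Xi}, $D_m(W)\le C(D+\ell^2)$ and $D_m(V)\le C(D+\ell^2+d^2)$. Recalling the definition of $\ell$, we get for small $\ep$
\begin{equation}\label{ell}
\ell^2\le C\|Q\|_m^2+C\ep^2(D+d^2),\qquad D_m(V)\le C(D+\|Q\|_m^2+d^2).
\end{equation}
By \eqref{F}, the difference $g=F(V)-F(V^0)$ satisfies
\begin{gather}
g=G(V,\nabla V)X(W)+\big[G(V,\nabla V)-G(V^0,\nabla V^0)\big]X(V^0),\label{g}\\
g_1=-(\bu-\bar\bu)\cdot\nabla W_1-W_2\cdot\nabla r^0 .\nonumber
\end{gather}
Since $H^{m-1}$ is an algebra,
\begin{equation}\label{g1}
\|g\|_{m-1}\le C\delta(D^{1/2}+\ell)+Cdz .
\end{equation}
Note that $\nabla\hat W_1=\nabla W_1$. For the first term of $g_1$ we use \eqref{mo2} and integrate by parts; the second term is at most $Cdz$ in $H^m$. Thus
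\begin{equation}\label{g2}
\sum_{|\alpha|=m}|\langle\pa g_1,\pa\hat W_1\rangle|\le C\delta D+CdzD^{1/2}.
\end{equation}
We claim that, for small $\delta$,
\begin{equation}\label{claim}
\ddt E_m(\hat W)+cD\le C(\ell^2+d^2z^2)+C\sigma\ep d\|\hat W\| .
\end{equation}

Let first $\Omega=\TT^n$. Then $\p_t\hat W+\cA_a\hat W=f$, where $f$ is $g+h$ minus its mean. Poincar\'e's inequality gives $|\langle f,S_a\hat W\rangle|\le C\|f\|D^{1/2}$. Since $h_1=0$ and $\|h\|_m\le C\ell$, the claim follows from \eqref{lin}, \eqref{g1} and \eqref{g2}. Moreover $\ddt W_\Omega=(g+h)_\Omega$, so \eqref{mean} follows from \eqref{ell} and \eqref{g1}.

Let now $\Omega=\RR^n$. By Lemma \ref{Lnf},
\[
\p_t\hat W+\cA_a\hat W=f:=g+h'+\dv\Lambda+\big(0,(a_0-a_\ep)\nabla\phi^0,0\big),
\]
and $|a_0-a_\ep|\le C\sigma\ep$. Hence $\|f\|_{m-1}\le C(\delta D^{1/2}+\ell+dz)$. By \eqref{nfb}, the term $\dv\Lambda$ contributes at most $C\ell D^{1/2}$ to the two pairings in \eqref{lin}. The last term of $f$ contributes at most $C\sigma\ep d\|\hat W\|$. In view of \eqref{g2}, it remains to consider $\langle g+h',S_a\hat W\rangle$. By \eqref{g} and \eqref{nfb},
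\[
|\langle g+h',S_a\hat W\rangle|\le C\|(V,\nabla V)\|_{L^4}\|\hat W\|_{L^4}(D^{1/2}+\ell)
+Cd\|(W,\nabla W)\|_{L^4}\|\hat W\|_{L^4}.
\]
We use \eqref{lad} and $\|\hat W\|_1\le C\min\{1,z\}$ to obtain
\begin{align*}
\|(V,\nabla V)\|_{L^4}^2\|\hat W\|_{L^4}^2&\le C\delta(D^{1/2}+\ell+d)\|\hat W\|_1D^{1/2}\le C\delta(D+\ell^2+d^2z^2),\\
\|(W,\nabla W)\|_{L^4}\|\hat W\|_{L^4}&\le Cz(D^{1/2}+\ell).
\end{align*}
Therefore
\[
|\langle g+h',S_a\hat W\rangle|\le C\sqrt\delta\,(D+\ell^2+d^2z^2)+Cdz(D^{1/2}+\ell),
\]
and Young's inequality gives \eqref{claim}.

Finally, add $M$ times \eqref{Qest} to \eqref{claim} and use \eqref{ell}. Choosing first $M$ large and then $\ep_0$ small, we obtain \eqref{key}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P41}]
We may take $t_0=0$.

\emph{The whole space.} By \eqref{Xi},
\begin{equation}\label{equiv}
\begin{aligned}
\|W\|_m^2+\ep\|Q\|_m^2&\le C(\cH+\ep^2\|V^0\|_m^2),\\
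\cH&\le C(\|W\|_m^2+\ep\|Q\|_m^2+\ep^2\|V^0\|_m^2).
\end{aligned}
\end{equation}
Take $V^0=0$. Then $d=0$ and $\cH$ is equivalent to $\mathcal N^2$. By \eqref{key} and \eqref{ell}, the estimate in (i) holds as long as $\mathcal N\le\delta$. For small $\delta_0$, a continuity argument and Proposition \ref{Ploc} prove (i), for every $m\ge3$.

For (ii), apply (i) also to $V^0$, with $\ep=0$ and with $m+1$ in place of $m$. After decreasing $\delta_0$, Lemma \ref{Lnl} applies for all $t\ge0$, and $\int_0^\infty d^2\,\dif t\le C\delta_0^2$. By \eqref{equiv}, $z^2\le C(\cH+\ep^2)$. Gronwall's inequality applied to \eqref{key} gives
\[
(\cH(t)+\ep^2)^{1/2}\le C(\cH(0)+\ep^2)^{1/2}+C\sigma\ep\int_0^td\,\dif\tau .
\]
Since $\int_0^td\,\dif\tau\le C\sqrt t$, part (ii) follows from \eqref{equiv}.

\emph{The torus.} Here $\sigma=0$, and $\cH\le C(D+\|Q\|_m^2)$ by Poincar\'e's inequality. Hence, for every sufficiently small $\gamma>0$, \eqref{key} gives
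\begin{equation}\label{exp}
\cH(t)+\int_0^te^{2\gamma\tau}(D+\|Q\|_m^2)\,\dif\tau\le C\cH(0)+C\int_0^te^{2\gamma\tau}d^2z^2\,\dif\tau .
\end{equation}
We integrate \eqref{mean} and use the Cauchy-Schwarz inequality with the weight $e^{2\gamma\tau}$. Together with \eqref{exp}, this gives
\begin{equation}\label{tor}
\sup_{[0,t]}\big(\sqrt{\cH}+\|W\|_m\big)\le C\big(\sqrt{\cH(0)}+\|W(0)\|_m\big)
+C\|e^{\gamma\tau}d\|_{L^2(0,t)}\sup_{[0,t]}z .
\end{equation}
With $V^0=0$, estimates \eqref{exp}--\eqref{tor} and a continuity argument prove (i). They also give $\int_0^\infty e^{2\gamma t}D_m(V)\,\dif t\le C\mathcal N(0)^2$.

Apply this last bound to $V^0$, with $\ep=0$ and $m+1$ in place of $m$, taking $\gamma$ small enough for both indices. We get $\|e^{\gamma\tau}d\|_{L^2(0,\infty)}\le C\delta_0$. For small $\delta_0$, the last term in \eqref{tor} is then absorbed by the left side, up to an error $C\ep$. This proves (ii).
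\end{proof}

\begin{proof}[Proof of Proposition \ref{P42}]
We omit the superscript $0$. Constants may depend on the bound \eqref{bdd}.

\emph{Step 1: first derivatives.} Consider the relative entropy
\[
\eta=\tfrac12\rho|\bu-\bar\bu|^2+\fR\bar\theta\Big(\rho\log\frac\rho{\bar\rho}-\rho+\bar\rho\Big)
+c_V\rho\Big(\theta-\bar\theta-\bar\theta\log\frac\theta{\bar\theta}\Big)\ge0,
\]
where on the torus $\bar U$ is for the moment any constant state. By \eqref{lim},
\[
\ddt\int\eta\,\dif x+\bar\theta\int\Big(\frac{\Psi(\bu):\nabla\bu}\theta+\kappa\frac{|\nabla\theta|^2}{\theta^2}\Big)\dif x
=\int\Big(1-\frac{\bar\theta}\theta\Big)(K\phi-\phi)\,\dif x .
\]
The operator $K$ is convolution with an even kernel $k\ge0$ of mass one. The right side therefore equals
\[
-\frac{\bar\theta}2\iint k(x-x')\Big(\frac1{\theta(x')}-\frac1{\theta(x)}\Big)\big(\phi(x)-\phi(x')\big)\dif x\,\dif x'\le0 .
\]
Hence $\nabla\bu,\nabla\theta\in L^2(0,\infty;L^2)$.

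Next we pair the equation for $\p_t\bu$ with $\nabla\rho$. With $\nu=2\mu+\lambda$, the viscous term is
\[
\langle\dv\Psi(\bu),\nabla r\rangle=\nu\langle\nabla\dv\bu,\nabla r\rangle
=-\nu\langle\nabla(\p_tr+\bu\cdot\nabla r),\nabla r\rangle .
\]
Also $\langle\bu,\nabla\p_t\rho\rangle=\langle\dv\bu,\dv(\rho\bu)\rangle$. Since $\bu$ and $\nabla r$ are bounded, we obtain
\[
\ddt\Big(\langle\bu,\nabla\rho\rangle+\frac\nu2\|\nabla r\|^2\Big)+\fR\int\rho\theta|\nabla r|^2\dif x
\le C\|\nabla(\bu,\theta)\|\,\|\nabla(\bu,r)\| .
\]
Thus $\int_0^\infty\|\nabla V\|^2\dif t<\infty$. The integrand is Lipschitz in $t$, so $\|\nabla V\|\to0$.

On the torus, Poincar\'e's inequality and the conservation laws now show that $U$ converges in $L^2$ to the state $\bar U$ of the statement, whose density and temperature are positive by \eqref{bdd}. We use this state from now on. In both domains $\|V\|_{L^4}\to0$; in $\RR^n$ this follows from \eqref{lad}. Interpolating with the bound in $H^4$, we find that $\|V\|_{W^{2,\infty}}\to0$.

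\emph{Step 2: higher derivatives.} Apply Lemma \ref{Llin}, with $m=s+1$ and $a=a_0$, to $\tilde V=V$ in $\RR^n$ and to $\tilde V=V-V_\Omega$ on $\TT^n$. By \eqref{F}, \eqref{mo1} and \eqref{mo2},
\[
\|F(V)\|_s^2+\sum_{|\alpha|=s+1}|\langle\pa F_1(V),\pa r\rangle|\le o(1)D_{s+1}(V)\qquad\text{as }t\to\infty .
\]
By \eqref{lad} in $\RR^n$, and by Poincar\'e's inequality on $\TT^n$,
\begin{equation}\label{zero}
|\langle F(V),S_{a_0}\tilde V\rangle|\le C\|\nabla V\|_1^2 .
\end{equation}
By interpolation, the right side is at most an arbitrarily small multiple of $D_{s+1}(V)$ plus $C\|\nabla V\|^2$. So for large $t$,
\[
\ddt E_{s+1}(\tilde V)+cD_{s+1}(V)\le C\|\nabla V\|^2 .
\]
It follows that $\int_0^\infty\|\nabla V\|_s^2\,\dif t<\infty$. It remains to prove that $\|V\|\to0$ in $\RR^n$.

\emph{Step 3: low frequencies.} We split frequencies, in the spirit of \cite{Sc}. Let $P_\zeta$ be the Fourier projection onto $|\xi|\le\zeta$. Estimate \eqref{zero} holds with $P_\zeta V$ in place of $\tilde V$, uniformly in $\zeta$. Hence \eqref{sym} gives
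\[
\ddt\langle S_{a_0}P_\zeta V,P_\zeta V\rangle\le C\|\nabla V\|_1^2 .
\]
Moreover $\|(1-P_\zeta)V\|\le\zeta^{-1}\|\nabla V\|\to0$. So for every $T$,
\[
\limsup_{t\to\infty}\|V(t)\|^2\le C\|P_\zeta V(T)\|^2+C\int_T^\infty\|\nabla V\|_1^2\,\dif t .
\]
Let first $\zeta\to0$ and then $T\to\infty$.
\end{proof}

\section{Optimality and proof of Theorem \ref{T3}}\label{S5}

\begin{proof}[Proof of {\rm(i)} and {\rm(ii)}]
Suppose that $\sup_{(t_1,t_2)}\|U^\ep-U^0\|=o(\ep)$ along a sequence. Subtract the two momentum equations, written in conservation form, and divide by $\ep$. Since $U^\ep$ is uniformly bounded, we find that $\bI^\ep_1\to0$ in distributions on $(t_1,t_2)\times\Omega$. But $\bI_1^\ep\to\bq^0$ there by Theorem \ref{T1}. Hence $\bq^0=0$, and so $\nabla\theta^0=0$. Similarly, \eqref{a5} and \eqref{I0} give
\[
\p_t\bI^\ep_1=-\ep^{-1}\big(\nabla(I_0^\ep-I^0_0)+\bI_1^\ep-\bq^0\big).
\]
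So $I^\ep-I^0=o(\ep)$ along a sequence forces $\p_t\bq^0=0$. This proves (i).

In (ii) the solution does not depend on $x$, and $c_V\theta^\ep+\ep I_0^\ep=c_V+m_\ep$. Therefore
\[
c_V\p_t\theta^\ep=\ep^{-1}(m_\ep+c_V-c_V\theta^\ep)-(\theta^\ep)^4 .
\]
For small $\ep$ the solution increases towards the positive zero of the right side. For each $L>1$, the right side tends to $+\infty$ uniformly for $1\le\theta^\ep\le L$. This proves (ii).
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
We work with the unknown $V$, which gives equivalent norms near $\bar U$. Let $\mathbb B$ be a small closed ball about $0$ in $H^{s+1}$. For $V_\ini\in\mathbb B$, let $V^\ep$ and $V^0$ be the global solutions with datum $V_\ini$ and $Q^\ep(0)=0$. Suppose that the upper limit in (iii) is finite for every $V_\ini\in\mathbb B$. Then $\mathbb B$ is the union of the sets
\[
\mathbb B_j=\big\{V_\ini\in\mathbb B:\ \|(V^\ep-V^0)(\ep^{-2})\|\le j\omega(\ep)\ \text{ for }0<\ep\le\ep_0/j\big\},\qquad j\ge1 .
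\]
These sets are closed by Propositions \ref{Ploc} and \ref{P41}(i). By Baire's theorem, some $\mathbb B_j$ contains a ball of $H^{s+1}$. Let $V_*$ be its center.

Fix small numbers $\zeta,b>0$; the constants $c,C$ below do not depend on them. Let $\Pi$ be the Fourier projection onto $\zeta\ep\le|\xi|\le2\zeta\ep$. Choose a real gradient field $\bw_\ep=\Pi\bw_\ep$ with $\|\bw_\ep\|=1$, and put
\[
\psi_\ep=(0,\bw_\ep,0),\qquad V_\ini=V_*+b\psi_\ep .
\]
Since $\|\psi_\ep\|_{s+1}\to1$, this datum lies in $\mathbb B_j$ when $b$ and $\ep$ are small. We obtain a contradiction by showing that $\|(V^\ep-V^0)(\ep^{-2})\|$ does not tend to zero.

\emph{Step 1: the source terms are negligible.} By \eqref{Qest} and Proposition \ref{P41}(i), with $m=s$,
\[
\sup_{t\ge0}\ep\|Q^\ep\|_s^2+\int_0^\infty\ell^2\,\dif t\le C\ep^2 .
\]
Let $V_*^0$ be the limit solution with datum $V_*$. By Proposition \ref{P42} there is $T_1$, independent of $\ep$, with $\|V^0_*(T_1)\|_s\le b$. Comparing with $V^0_*$ by Proposition \ref{P41}(ii), we get $\|V^\ep(T_1)\|_s\le Cb$ for small $\ep$. Part (i) of the same proposition then gives
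\[
\sup_{t\ge T_1}\|V^\ep\|_s^2+\int_{T_1}^\infty\big(D_s(V^\ep)+\|Q^\ep\|_s^2\big)\dif t\le Cb^2 .
\]
Since $n\ge2$, Bernstein's inequality gives $\|\Pi v\|\le C\ep\|v\|_{L^1}$. By \eqref{F} and \eqref{nfb},
\[
\|\Pi(F(V^\ep)+h'+\dv\Lambda)\|\le C\ep\|V^\ep\|_1\big(D_s(V^\ep)^{1/2}+\|Q^\ep\|_s\big)+C\ep\ell .
\]
Splitting the time integral at $T_1$ and using the Cauchy-Schwarz inequality, we find
\begin{equation}\label{neg}
\int_0^{\ep^{-2}}\|\Pi(F(V^\ep)+h'+\dv\Lambda)\|\,\dif t\le Cb^2+C\ep(1+\sqrt{T_1}).
\end{equation}
The same argument gives this bound for $\Pi F(V^0)$.

\emph{Step 2: the phase shift.} Let $\cA_a'$ be the first-order part of $\cA_a$. By \eqref{sym}, the semigroup $e^{-t\cA_a}$ is bounded on $L^2$, uniformly for $a$ near $a_0$, and so is $e^{-t\cA'_a}$. On the range of $\Pi$, the operator $\cA_a-\cA_a'$ has norm at most $C\zeta^2\ep^2$. Moreover $\|\Pi V_*\|\to0$ and $\sup_t\|\Xi\|\to0$ as $\ep\to0$. Duhamel's formula for \eqref{nf} and \eqref{neg} therefore give, in $L^2$,
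\[
\Pi(V^\ep-V^0)(\ep^{-2})=b\big(e^{-\ep^{-2}\cA'_{a_\ep}}-e^{-\ep^{-2}\cA'_{a_0}}\big)\psi_\ep+O(b\zeta^2+b^2)+o(1).
\]
Put $v_a=(a_1+aa_2)^{1/2}$ and $|\nabla|=(-\Delta)^{1/2}$. The function $(N,\bw,\Phi)=e^{-t\cA_a'}\psi_\ep$ is given by $\Phi=a_2N$ and
\[
\bw=\cos(v_at|\nabla|)\bw_\ep,\qquad v_aN=-\sin(v_at|\nabla|)\,|\nabla|^{-1}\dv\bw_\ep .
\]
Since $\bw_\ep$ is a gradient, Plancherel's theorem shows that at $t=\ep^{-2}$ the $L^2$ distance between the pairs $(v_aN,\bw)$ for $a=a_\ep$ and $a=a_0$ is at least
\[
\inf_{\zeta\ep\le|\xi|\le2\zeta\ep}\big|e^{i(v_{a_\ep}-v_{a_0})|\xi|/\ep^2}-1\big| .
\]
Because $\fR\ne c_V$, we have $c\ep\le|v_{a_\ep}-v_{a_0}|\le C\ep$. The infimum is thus at least $c\zeta$ for small $\zeta$. Consequently
\[
\liminf_{\ep\to0}\|(V^\ep-V^0)(\ep^{-2})\|\ge b(c\zeta-C\zeta^2-Cb).
\]
The right side is positive if we choose first $\zeta$ and then $b$ small. This is the desired contradiction.

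For the last assertion of (iii), suppose that \eqref{glob} held with a function $\varphi(t)=o(\sqrt t)$ in place of $\sqrt t$. It would contradict what we have proved for $\omega(\ep)=\ep+\ep|\varphi(\ep^{-2})|$.
\end{proof}

\end{document}
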